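# Fully Dynamic Distance Oracles for Interval, Permutation, and Trapezoid Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We present an exact distance oracle for interval graphs that supports insertions and deletions of arbitrary intervals in polylogarithmic time. It is deterministic, answers distance queries in $O(\log^2 n)$ worst-case time, and handles updates in $O(\log^4 n)$ amortized time. The best previous fully dynamic oracle, due to Chen, He, Munro, Peng, Wu, and Zhang, takes $O(\sqrt{n\log n})$ time per operation.

Our bounds hold for the intersection graphs of trapezoids on any fixed number of parallel lines, and for their circular analogues. In particular, they hold for permutation graphs, circular-arc graphs, and circular permutation graphs. As an application, we maintain an optimal interval set cover in $O(\log^4 n)$ amortized time per update. Polylogarithmic update time was previously known for $(1+\varepsilon)$-approximate covers.

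## 1 Introduction

Intersection graphs often describe objects that come and go, such as reservations of a resource or wires in a routing channel. Such a graph can have quadratically many edges, and one new object can change quadratically many distances. A fast dynamic data structure must therefore work on the objects and keep both edges and distances implicit.

We study this problem for *$d$-trapezoid graphs* [8]. A vertex consists of one interval on each of $d$ parallel lines, and two vertices are adjacent unless one precedes the other on every line. The case $d=1$ gives interval graphs. The case $d=2$ gives trapezoid graphs, and permutation graphs if all intervals are single points. We support the following operations:

- `insert`$(v)$: add a vertex, given by its endpoints;
- `delete`$(v)$: remove a vertex;
- `dist`$(u,v)$: return the distance between $u$ and $v$, possibly $\infty$;
- `spath_succ`$(u,v)$: return the vertex that follows $u$ on a shortest path to $v$.

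**Data structures.** Static interval graphs have succinct distance oracles with constant query time [12]. So do permutation graphs and circular permutation graphs, as shown by Tsakalidis, Wild, and Zamaraev [15].

Chen et al. [5] began the study of the dynamic problem. They obtain logarithmic time if no interval contains another, and also if the updates are all insertions or all deletions. Without these restrictions, they obtain query time $O(n\log n/S)$ and update time $O(S+\log n)$ for a parameter $S$. The difficulty is that a long interval can hide many short ones, which it exposes and hides again whenever it is deleted and reinserted.

Their work leaves open whether general interval graphs admit polylogarithmic update and query time simultaneously. We show that they do, and that the same holds for every fixed $d$ (Table 1). We know of no earlier dynamic distance oracle for permutation graphs or trapezoid graphs.

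| Class | Updates | Update time | `dist` | Source |
|---|---|---|---|---|
| proper interval | both | $\log n$ | $\log n$ | [5] |
| interval | one kind only | $\log n$ (amortized) | $\log n$ | [5] |
| interval | both | $\sqrt{n\log n}$ | $\sqrt{n\log n}$ | [5] |
| (circular) permutation | none | – | $1$ | [15] |
| interval, permutation, $d$-trapezoid | both | $\log^4 n$ (amortized) | $\log^2 n$ | Thm. 3.1 |
| circular-arc, circular permutation | both | $\log^4 n$ (amortized) | $\log^2 n$ | Thm. 4.1 |

*Table 1: Exact distance oracles for $n$ vertices. Times are $O(\cdot)$ bounds. The earlier structures use $O(n)$ words, and ours use $O(n\log^2 n)$ words.*

**Techniques.** We start from the idea behind the oracle of [15], which builds on work of Bazzaro and Gavoille [2]. Shortest paths can be routed through *extremal* neighbors, so distances are governed by a few monotone staircases. We apply this idea between the two boundaries of each node of a search tree. The distances across a node take at most five values, and $O(d^2)$ staircases describe them.

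One update can change a staircase completely. We therefore group the vertices by age, and each group stores only the corners for which it is responsible. A splicing argument shows that a vertex accounts for $O(1)$ corners of a staircase. This bounds both the space used by a group and the damage done by a deletion.

**Applications.** In dynamic interval set cover, points and intervals are inserted and deleted, and we seek the fewest intervals that cover all points. Agarwal et al. [1] maintain a $(1+\varepsilon)$-approximation in $O(n^\eta/\varepsilon)$ amortized time for any fixed $\eta>0$. Chan et al. [4] improve this to $O(\log^3 n/\varepsilon)$. Our oracle maintains the exact optimum in $O(\log^4 n)$ amortized time (Theorem 5.1).

**Further related work.** Distance labels have been studied for interval graphs [9] and permutation graphs [2, 10]. Crespelle and Paul [6] maintain a representation of a changing permutation graph, whereas we assume, as in [5], that the representation is given.

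Gawrychowski and Pokorski [11] obtain $\tilde O(n^{1/3})$ amortized update time for interval scheduling by combining a deletion-only structure with a buffer of recent insertions. Our grouping by age is the logarithmic method [3], which Thorup [14] used for dynamic shortest paths in general graphs. Bounding the number of stored paths through a vertex is central to the work of Demetrescu and Italiano [7].

**Outline.** Section 2 expresses graph distances as distances between points on the lines. Section 3 gives the oracle. Section 4 treats circular graphs, Section 5 treats set cover, and Section 6 lists open questions.

## 2 Preliminaries

Throughout, $d$ is a constant. Coordinates are accessed only by comparisons. We break ties so that left endpoints precede right endpoints, and otherwise by insertion time. This preserves the graph, so we assume that all endpoints on a line are distinct. Empty minima are $\infty$ and empty maxima are $-\infty$.

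### 2.1 Trapezoid Graphs

A vertex $v$ has an interval $[\ell_a(v),r_a(v)]$ on each line $a\in\{1,\dots,d\}$. We write $u\prec v$ if $r_a(u)<\ell_a(v)$ for all $a$. This is a partial order, and distinct vertices are adjacent iff they are incomparable.

There is an *arc* $u\to v$ if $u\not\prec v$, that is, if $\ell_a(v)<r_a(u)$ on some line. The *key* of $v$ is $\ell_1(v)$. Clearly,

$$\operatorname{key}(u)\ge \operatorname{key}(v)\quad\Longrightarrow\quad u\to v. \tag{1}$$

A *point* is a position on one of the lines. An inequality between points asserts that they lie on the same line. Given a vertex set $A$, a *chain* of length $m\ge1$ from a point $x$ to a point $y$ is a sequence $w_1\to\dots\to w_m$ in $A$ such that $w_1$ has a left endpoint $\le x$ and $w_m$ has a right endpoint $\ge y$. If $y\le x$, there is also a chain of length $0$. Let $\delta(x,y)$ be the minimum length of a chain from $x$ to $y$.

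Chains can be concatenated, so $\delta$ satisfies the triangle inequality. In particular, $\delta(x,y)$ is nonincreasing in $x$ and nondecreasing in $y$. Splitting a chain after one of its vertices gives the following fact.

> **(2)** If a chain of length at most $k$ from $x$ to $y$ contains $w$, then $\delta(x,z)+\delta(z,y)\le k$ for some right endpoint $z$ of $w$.

**Lemma 2.1 (Chains and distances).** *If $u\prec v$, then every shortest directed walk from $u$ to $v$ is a path in the graph, and*
$$\operatorname{dist}(u,v)=1+\min_{a,b}\delta\big(r_a(u),\ell_b(v)\big).$$

*Proof.* Every path is a directed walk. Conversely, let $u=w_0\to\dots\to w_m=v$ be a shortest directed walk, so $m\ge2$. Suppose that $w_{i+1}\prec w_i$. If $i>0$, then $w_{i-1}\to w_{i+1}$, since otherwise $w_{i-1}\prec w_{i+1}\prec w_i$. If $i=0$, then $w_0\to w_2$, since otherwise $w_1\prec w_0\prec w_2$. Both cases give a shorter walk, so consecutive vertices are adjacent. Finally, the inner vertices of the directed walks from $u$ to $v$ form exactly the chains in the formula. ∎

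### 2.2 Basic Data Structures

Part (b) below is the extremal-neighbor step of [2, 15], stated for $d$ lines.

**Lemma 2.2 (Extremal neighbors).** *Vertex sets $R\subseteq A$ can be stored in linear space, with $O(\log n)$ update time, so that the following queries take $O(\log n)$ time.*

*(a) Given $\gamma$, find the predecessor or successor of a point among the right endpoints of vertices with key $<\gamma$, or among the left endpoints of vertices with key $\ge\gamma$. The query may refer to $A$ or to $R$.*

*(b) Given a point $x$ and a constant $k$, find on each line the largest point reached from $x$ by a chain of length at most $k$. The query may require that the chain contain a vertex of $R$.*

*Proof.* For each set and line, keep the left endpoints and the right endpoints in balanced search trees. Each subtree stores the extreme keys of its vertices and their largest right endpoint on every line. This gives (a). For a point $x$ and a line $b$, it also finds the *extremal* vertex, which maximizes $r_b$ among the vertices with a left endpoint $\le x$.

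For (b), suppose that we know the largest point on each line reached by a chain of length $i$. A vertex extends such a chain iff one of its left endpoints is at most the corresponding point. Thus $d^2$ extremal vertices give the answer for $i+1$. To require a vertex of $R$, keep a second vector for the chains that already contain one. Obtain its next value by extending it within $A$ and extending the first vector within $R$. ∎

**Lemma 2.3 (Partial rebuilding [13]).** *A leaf-oriented binary search tree can be maintained under insertions so that every child has at most three quarters of the leaves of its parent. Each insertion replaces one subtree. Over $m$ insertions into an empty tree, the replaced subtrees have $O(m\log m)$ leaves in total.*

## 3 A Dynamic Oracle for Trapezoid Graphs

This section proves our main result.

**Theorem 3.1 (Dynamic distance oracle).** *For every fixed $d$, a $d$-trapezoid graph with $n$ vertices can be maintained deterministically in $O(n\log^2 n)$ words, supporting* `insert` *and* `delete` *in $O(\log^4 n)$ amortized time, and* `dist` *and* `spath_succ` *in $O(\log^2 n)$ worst-case time.*

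Sections 3.1 and 3.2 concern a fixed vertex set $A$. The data structure follows in Section 3.3.

### 3.1 Cuts, Ports, and Blocks

A *cut* is a value $\gamma$ on the first line, possibly $\pm\infty$. A vertex is *left* of $\gamma$ if its key is less than $\gamma$, and *right* of $\gamma$ otherwise. An arc from a left vertex to a right vertex *crosses* $\gamma$.

Let $S(\gamma)$ be the set of right endpoints of left vertices, and let $T(\gamma)$ be the set of left endpoints of right vertices. For $t\in T(\gamma)$, let $\operatorname{up}_\gamma(t)$ be the smallest point of $S(\gamma)$ that exceeds $t$, if there is one. The points of this form are the *ports* of $\gamma$. We denote their set by $\Pi(\gamma)\subseteq S(\gamma)$.

**Lemma 3.2 (Ports).** *Let $\gamma\le\beta$ be cuts.*

*(a) If $z\in T(\gamma)\cup\Pi(\gamma)$ and $s\in S(\gamma)$, then $\delta(z,s)\le2$.*

*(b) If $x\in S(\gamma)$ and $y\in T(\gamma)\cup\Pi(\beta)$, then*
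$$\delta(x,y)=\min_{z\in\Pi(\gamma)}\big(\delta(x,z)+\delta(z,y)\big).$$

*Proof.* (a) Some right vertex $q$ has a left endpoint $\le z$, and $s$ belongs to a left vertex $p$. By (1), $q\to p$ is a chain from $z$ to $s$.

(b) One direction is the triangle inequality. For the other, take a shortest chain $w_1,\dots,w_m$ from $x$ to $y$. If $y\in T(\gamma)$, put $t=y$. Otherwise choose $t\in T(\beta)\subseteq T(\gamma)$ with $\operatorname{up}_\beta(t)=y$. Let $w_0$ and $w_{m+1}$ be the vertices to which $x$ and $t$ belong.

Some arc $w_i\to w_{i+1}$ crosses $\gamma$. It is witnessed by a right endpoint $s$ of $w_i$ and a left endpoint $t'<s$ of $w_{i+1}$. By the definition of a chain, we can take $s=x$ if $i=0$, and $t'=t$ if $i=m$. The port $z=\operatorname{up}_\gamma(t')$ satisfies $t'<z\le s$, so $\delta(x,z)\le i$.

If $i<m$, the rest of the chain gives $\delta(z,y)\le m-i$. If $i=m$, we need $z\ge y$. This is clear when $y=t$. Otherwise $S(\gamma)\subseteq S(\beta)$ gives $z=\operatorname{up}_\gamma(t)\ge\operatorname{up}_\beta(t)=y$. ∎

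A *block* is a range of keys $B=[\alpha,\beta)$. Its *width* is
$$D(B)=\min\{\delta(s,t): s\in S(\alpha),\ t\in T(\beta)\}.$$
Lemma 3.2(a) gives
$$D(B)\le\delta(x,y)\le D(B)+4\qquad\text{for all }x\in\Pi(\alpha),\ y\in\Pi(\beta). \tag{3}$$
If $D(B)$ is finite, some pair of ports attains it. To see this, apply Lemma 3.2(b) first at $\beta$ and then at $\alpha$.

We call $B$ *long* if $D(B)\ge2$, and *short* otherwise. No arc crosses both boundaries of a long block. Hence every directed walk from its left to its right visits a vertex with key in $B$.

A vertex $w$ is *near* $B$ if one of the following holds:

- the key of $w$ lies in $B$;
- $w$ is left of $\alpha$, and a chain of length at most $4$ leads from a right endpoint of $w$ to a point of $T(\alpha)$;
- $w$ is right of $\beta$, and a chain of length at most $4$ leads from a point of $S(\beta)$ to a left endpoint of $w$.

Both ends of an arc that crosses $\alpha$ or $\beta$ are near $B$. Enlarging a block preserves both longness and nearness. Removing vertices from $A$ cannot decrease a width or create nearness.

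**Lemma 3.3 (Locality).**

*(a) Among pairwise disjoint long blocks on one side of a cut, at most five are near some vertex on the other side. In particular, a vertex is near at most eleven pairwise disjoint long blocks.*

*(b) Let $x\in\Pi(\alpha)$ and $y\in\Pi(\beta)$, and let $z$ be a right endpoint of $w\in A$. If $\delta(x,z)+\delta(z,y)\le D(B)+4<\infty$, then $w$ is near $B$.*

*Proof.* (a) Suppose that the blocks are right of the cut; the other case is symmetric. Take the last block that is near a left vertex. The witnessing chain gives a walk, with at most four inner vertices, that passes all earlier blocks. Each earlier block contains one of these vertices. For the second claim, use cuts immediately before and after the key of the vertex.

(b) If $w$ is left of $\alpha$, Lemma 3.2(b) gives a port $x'\in\Pi(\alpha)$ with $\delta(z,y)=\delta(z,x')+\delta(x',y)$. By (3), $\delta(z,x')\le4$. Since $x'$ exceeds a point of $T(\alpha)$, the vertex $w$ is near $B$.

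If $w$ is right of $\beta$, let $t<z$ be its left endpoint on the line of $z$. Then $\delta(x,t)\le D(B)+4$. Splitting at a port $y'\in\Pi(\beta)$ in the same way gives $\delta(y',t)\le4$. ∎

### 3.2 Staircases

A *type* of a long block $B=[\alpha,\beta)$ is a triple $(a,b,k)$, where $a$ and $b$ are lines and $k$ is an integer with $D(B)\le k\le D(B)+4$. A block has $O(1)$ types, and none if its width is infinite.

Fix a type, and consider pairs $(x,y)$ with $x$ on line $a$ and $y$ on line $b$.

- $(x',y')$ *dominates* $(x,y)$ if $x'\le x$ and $y'\ge y$.
- $(x,y)$ is *feasible* if $x\in\Pi(\alpha)$, $y\in\Pi(\beta)$, and $\delta(x,y)\le k$.
- A feasible pair is *tight* if no other feasible pair dominates it.
- A feasible pair $(x,y)$ *passes through* a point $z$ if $\delta(x,z)+\delta(z,y)\le k$.
- Feasible pairs $(x,y)$ and $(x',y')$ are *independent* if $\delta(\min\{x,x'\},\max\{y,y'\})>k$.

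The tight pairs are the corners of a staircase. They are pairwise independent, and each is determined by either of its ends. Every feasible pair passes through its own ends.

**Lemma 3.4 (Splicing).** *At most three members of a pairwise independent family pass through a given point $z$.*

*Proof.* By Lemma 3.2(a), $\delta(x,z)$ takes at most three values on $\Pi(\alpha)$. Suppose that $(x,y)$ and $(x',y')$ pass through $z$ and that $\delta(x,z)=\delta(x',z)=i$. Then $\delta(z,y)$ and $\delta(z,y')$ are both at most $k-i$. Hence $\delta(\min\{x,x'\},\max\{y,y'\})\le k$, and the pairs are not independent. ∎

### 3.3 The Data Structure

**Tree.** We keep the keys in the tree of Lemma 2.3, including those of deleted vertices. Each node represents a block, which its two children partition. A leaf block contains at most one key, so its width is $0$, $1$, or $\infty$. From now on, all blocks are nodes of this tree.

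**Levels.** Every vertex has a *level* in $\{0,\dots,L\}$, where $L=O(\log n)$. Let $R_j$ be the set of vertices of level $j$, and let $A_j$ be the set of vertices of level at least $j$. We store each pair $R_j\subseteq A_j$ as in Lemma 2.2.

"At level $j$" means that the definitions above refer to $A_j$. We write $\delta_j$ and $D_j$ where needed. Note that $\delta_j\le\delta_{j+1}$ and $D_j\le D_{j+1}$.

At level $j$, a point of $S(\gamma)$ is *fresh* if it belongs to a vertex of $R_j$, or if it equals $\operatorname{up}_\gamma(t)$ for an endpoint $t\in T(\gamma)$ of a vertex of $R_j$. A port that is not fresh is also a port at level $j+1$, because both endpoints that define it belong to $A_{j+1}$.

We can round any point down to a port in $O(\log n)$ time. Round it down into $S(\gamma)$, then down into $T(\gamma)$, and then apply $\operatorname{up}_\gamma$. To round down to a fresh point, restrict the second step to $R_j$, and take the larger of the result and the predecessor among the points of $S(\gamma)$ that belong to $R_j$.

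**Tables.** For each level $j$, each block $[\alpha,\beta)$ that is long at level $j$, and each of its types, we store a *table* of tight pairs. Some stored pairs are *starred*. A pair $(x,y)$ has a *fresh end* if $x$ is fresh for $\alpha$ or $y$ is fresh for $\beta$. We maintain two invariants.

- **(I1)** Every starred pair passes through a right endpoint of a vertex of $R_j$. Every other stored pair has a fresh end.
- **(I2)** Every tight pair with $\delta_{j+1}(x,y)>k$ is stored and starred. Every tight pair with a fresh end is stored.

Each nonempty table is a search tree. In addition, all pairs stored at a block form one search tree, ordered by $(a,b,k,x)$. For every $j$, each of its subtrees records the largest $y$ among its pairs of level at least $j$, and the largest $y$ among its starred pairs of level $j$. A range maximum then takes $O(\log n)$ time, and adding or removing a pair takes $O(\log^2 n)$ time.

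**Potential.** At level $j$, the *hubs* of a block are the right endpoints of vertices of $R_j$ and the fresh points of its two boundaries. For each table, let $\psi$ be the maximum size of a pairwise independent family of feasible pairs that each pass through a hub. By (I1), the table has at most $\psi$ entries.

A block is *active* at level $j$ if it is long and near a vertex of $R_j$. The parent of an active block is active. Lemma 2.2 tests longness, nearness, and activity in $O(\log n)$ time, since these involve only chains of constant length from the largest eligible starting points.

Suppose that a feasible pair passes through a hub. Then the vertex of $R_j$ that defines this hub is near the block. For a right endpoint this is Lemma 3.3(b), and for a point $\operatorname{up}_\gamma(t)$ the vertex of $t$ is an end of a crossing arc. By Lemma 3.4, $\psi$ is at most a constant times the number of vertices of $R_j$ near the block. By (2), every pair required by (I2) passes through a hub, so empty tables satisfy the invariants at inactive blocks.

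Let $\Phi_j$ be the number of active blocks plus the sum of $\psi$ over all tables of level $j$. Applying Lemma 3.3(a) at each depth of the tree gives
$$\Phi_j=O(|R_j|\log n). \tag{4}$$
Thus $O(n\log n)$ pairs are stored, and the space is $O(n\log^2 n)$ words.

### 3.4 Distance and Shortest Paths

We first cross a single block.

**Lemma 3.5 (Jumps).** *Let $B=[\alpha,\beta)$ be a block whose tables satisfy the invariants at all levels $\ge j$. In $O(\log n)$ time we can find a set of $O(1)$ integers that contains every finite $\delta_j$-distance from $\Pi(\alpha)$ to $\Pi(\beta)$. For $k$ in this set, a point $x$, and a line $b$, we can compute in $O(\log n)$ time two values $J_B(x,k,b)$ and $J^*_B(x,k,b)$. Each is a point on $b$ or $-\infty$, is nondecreasing in $x$, and has the following properties at level $j$.*

*(a) If $J_B$ is finite, then $\delta_j(x,J_B)\le k$. If $J_B^*$ is finite, then $\delta_j(x,z)+\delta_j(z,J_B^*)\le k$ for a right endpoint $z$ of a vertex of $R_j$.*

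*(b) Let $x\in\Pi(\alpha)$, and let $y\in\Pi(\beta)$ lie on $b$ with $\delta_j(x,y)\le k$. Then $J_B\ge y$. If also $\delta_{j+1}(x,y)>k$, then $J^*_B\ge y$.*

*Proof.* If $B$ is short, (3) lets us take $k\in\{0,\dots,5\}$ and use the two versions of Lemma 2.2(b).

Suppose that $B$ is long, and let $x$ lie on line $a$. Consider the stored pairs $(x',y')$ of type $(a,b,k)$ with $x'\le x$. Let $J_B$ be the largest $y'$ among those of level at least $j$. Let $J^*_B$ be the largest $y'$ among the starred ones of level $j$. Part (a) follows from (I1) and the monotonicity of $\delta$ in its arguments and in the level.

For (b), take a tight pair $(x',y')$ of level $j$ that dominates $(x,y)$. If it is stored, then $J_B\ge y$. Otherwise (I2) shows that its ends are ports at level $j+1$ and that $\delta_{j+1}(x',y')\le k$. The block is long at level $j+1$, and
$$D_{j+1}(B)\le k\le D_j(B)+4\le D_{j+1}(B)+4.$$
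So the same type exists at level $j+1$, and we repeat the argument there. It ends by level $L$, where every port is fresh. If $\delta_{j+1}(x,y)>k$, then also $\delta_{j+1}(x',y')>k$, so the first tight pair is already stored and starred.

A finite width is attained by ports. The argument therefore shows that $D_j(B)$ is the smallest $k$ of any pair stored at a level $\ge j$. We find it in the search tree of $B$, and (3) gives the required set. ∎

Let $x\in S(\gamma)$. By Lemma 3.2(a), the distances from $x$ to the ports of $\gamma$ are all infinite or lie among three consecutive integers. The *profile* of $x$ at $\gamma$ lists, for each of these integers $k$ and each line, the largest port at distance at most $k$ from $x$.

**Lemma 3.6 (Profiles).** *At any level, the profile of $x\in S(\gamma)$ at a block boundary $\gamma$ can be computed in $O(\log^2 n)$ time.*

*Proof.* Let $x$ belong to $u$, and let $\gamma_0$ be the right boundary of the leaf of $u$. By (1), $u$ has an arc to every vertex left of $\gamma_0$. All ports of $\gamma_0$ are therefore within distance $2$ of $x$, and Lemma 2.2(b) gives the profile there.

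Split $[\gamma_0,\gamma)$ into $O(\log n)$ blocks and process them from left to right. At each block, apply all jumps $J_B$ to the $O(1)$ entries of the current profile, add the lengths, and round the results down to ports. By Lemma 3.5(a), every resulting length is an upper bound on the true distance. By Lemmas 3.2(b) and 3.5(b), every reachable port of the next boundary is at most some result whose length equals its true distance. We can thus read off the next profile. ∎

**Distance.** Equal or adjacent vertices are recognized in constant time, so assume $u\prec v$. Let $\gamma$ be the left boundary of the leaf of $v$. We compute the level-$0$ profiles of the right endpoints of $u$ at $\gamma$.

Every vertex right of $\gamma$ has an arc to $v$. Hence $\delta(z,\ell_b(v))\le2$ for every port $z$, and Lemma 2.2(b) evaluates this distance for the profile entries. Lemmas 3.2(b) and 2.1 now give $\operatorname{dist}(u,v)$ in $O(\log^2 n)$ time.

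**Shortest paths.** Assume again $u\prec v$. For each line $b$, take the vertex $w$ that maximizes $r_b(w)$ subject to $u\to w$. One of these $d$ vertices can replace the second vertex of a shortest directed walk from $u$ to $v$. None of them satisfies $v\prec w$, since that would imply $u\prec w$. Their directed distances to $v$ are therefore graph distances, and $d$ distance queries identify the right one. It is adjacent to $u$ by Lemma 2.1.

### 3.5 Scanning a Staircase

We now compute part of a table from the tables of the children. Fix a level $j$, a long block $B=[\alpha,\beta)$ with children $B_1$ and $B_2$, and a type $(a,b,k)$. Assume that the children satisfy the invariants at all levels $\ge j$.

Write $\lfloor\cdot\rfloor$ for rounding down to a port and $(\cdot)^\circ$ for rounding down to a fresh point, at the appropriate boundary. All maps send $-\infty$ to $-\infty$. For a port $x$ of $\alpha$ on line $a$, let
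$$F(x)=\Big\lfloor\max_{c,\ k_1+k_2\le k}J_{B_2}\big(J_{B_1}(x,k_1,c),k_2,b\big)\Big\rfloor ,$$
where $c$ ranges over the lines, and $k_1,k_2$ over the sets of Lemma 3.5. By Lemmas 3.2(b) and 3.5, $F(x)$ is the largest $y$ for which $(x,y)$ is feasible. We also obtain $D(B)$: it is the least $k_1+k_2$ for which the two jumps lead from the largest port on some line to a port of $\beta$ or beyond.

Define $H(x)$ like $F(x)$, but maximize over the expressions in which one of the two jumps is $J^*$. If $H(x)$ is finite, then $(x,H(x))$ passes through a right endpoint of a vertex of $R_j$. Moreover,
$$(x,y)\text{ feasible and }\delta_{j+1}(x,y)>k\quad\Longrightarrow\quad H(x)\ge y. \tag{5}$$
Indeed, split $\delta_j(x,y)=k_1+k_2$ at a port $z$ of the middle cut. By the triangle inequality, $\delta_{j+1}(x,z)>k_1$ or $\delta_{j+1}(z,y)>k_2$, and Lemma 3.5(b) applies.

Finally, let
$$G(x)=\max\big\{H(x),\ F(\lfloor x^\circ\rfloor),\ \lfloor F(x)^\circ\rfloor\big\}.$$
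The functions $H\le G\le F$ are nondecreasing and take $O(\log n)$ time to evaluate. If $G(x)$ is finite, then $(x,G(x))$ passes through a hub. By (5) and the choice of the last two terms, every pair $(x,y)$ required by (I2) satisfies $G(x)=y$.

The procedure `scan`$(x_0,y_0)$ sets $t=-\infty$ and repeats the following round.

1. Find the smallest port $x\ge x_0$ with $G(x)>t$. Stop if there is none or if $G(x)>y_0$.
2. Set $t=F(x)$, and find the smallest port $x'$ with $F(x')=t$. The pair $(x',t)$ is tight.
3. If $H(x')=t$, store $(x',t)$ with a star. Otherwise, store it if it has a fresh end. A pair that is already stored is left unchanged.

Steps 1 and 2 are binary searches over the right endpoints on line $a$, each rounded down to a port. We call $O(\log^2 n)$ time a *unit*, so a round takes one unit. The *witness* of a completed round is $(x,G(x))$.

**Lemma 3.7 (Scan).** *The procedure preserves (I1) and finds every pair that is required by (I2) and dominated by $(x_0,y_0)$. Its witnesses $(x_1,y_1),\dots,(x_h,y_h)$ are dominated by $(x_0,y_0)$ and pass through hubs. They satisfy $\delta(x_i,y_{i'})>k$ for $i<i'$, so they are pairwise independent.*

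*Proof.* Step 3 respects (I1). Let $(x^*,y^*)$ be a required pair dominated by $(x_0,y_0)$. As long as $t<y^*$, step 1 finds some $x\le x^*$, and
$$t<G(x)\le F(x)\le F(x^*)=y^*\le y_0.$$
The scan therefore continues, and $t$ increases until it equals $y^*$. In that round $x'=x^*$, and (5) supplies the star if one is required.

For $i<i'$, the port $y_{i'}$ exceeds $F(x_i)$, which gives $\delta(x_i,y_{i'})>k$. The other claims follow from step 1 and the properties of $G$. ∎

To *build* a table, we empty it and call `scan`$(-\infty,\infty)$. This takes $O(1+\psi)$ units. The cost of removing a stored pair is always charged to the round that stored it.

### 3.6 Deletions

Let $e$ be a vertex of level $i$. Its deletion affects only the levels $j\le i$. Fix such a level.

**Blocks that are not near $e$.** These need no work. Since $e$ is not an end of an arc crossing a boundary, the ports and their freshness are unchanged. By (2) and Lemma 3.3(b), no chain of length at most $D(B)+4$ between the ports contains $e$. Hence the width, the invariants, and all values $\psi$ are unchanged.

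Activity is unchanged too. A shortest chain witnessing that a left vertex is near $B$ consists of left vertices, and each of them is itself near $B$. It therefore avoids $e$. The same holds on the right.

**Blocks that are near $e$.** At a boundary $\gamma$, only $O(1)$ points can gain or lose the status of a port or a fresh point. If $e$ is left of $\gamma$, the candidates are its right endpoints and their successors in $S(\gamma)$. If $e$ is right of $\gamma$, they are the points $\operatorname{up}_\gamma(\ell_a(e))$. Let $C$ be the set of these candidates at the two boundaries of the block.

Call a pair *endangered* if it is tight before the deletion and either passes through a right endpoint of $e$ or has an end in $C$. The deletion has two phases.

*Phase 1* runs for all $j\le i$ before anything is changed. We search down from the root for the active blocks near $e$. By Lemma 3.3(a), there are $O(\log n)$ of them. For each of their tables, we compute a list $E$ of $O(1)$ tight pairs that includes all endangered pairs.

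This takes one unit per table. Suppose that a tight pair $(x,y)$ passes through a right endpoint $z$ of $e$. Then $y$ is the largest port on its line with $\delta(z,y)\le k-\delta(x,z)$. If $e$ is left of $\beta$, this means that $y$ occurs in the profile of $z$ at $\beta$. If $e$ is right of $\beta$, all ports of $\beta$ are within distance $2$ of $z$, and Lemma 2.2(b) gives the $O(1)$ possibilities for $y$. Given a candidate end, one binary search with $F$ finds its tight pair, if it has one.

*Phase 2* removes $e$ from the structures of Lemma 2.2 and treats the levels $j=i,\dots,0$ in this order. We search down from the root for the blocks that are now active and were near $e$. The test for nearness to $e$ is unaffected by the deletion, since a shortest witnessing chain does not contain $e$ itself. We process these blocks and those of Phase 1, children before parents.

- If a block is no longer active, or a type no longer exists, discard the corresponding tables.
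- If a block has just become active, or an active block has a new type, build the corresponding tables.
- *Repair* every other table as follows. Add to $E$ the $O(1)$ pairs that are now tight and have an end in $C$. Remove all stored pairs dominated by a member of $E$. Then call `scan` on each member of $E$.

**Lemma 3.8 (Repair).** *A repair restores (I1) and (I2), and it leaves only tight pairs in the table.*

*Proof.* Lemma 3.7 handles the pairs dominated by members of $E$. Consider any other pair $P$. We show that $P$ is tight before the deletion iff it is tight afterwards. Two observations are needed. An old tight pair outside $E$ remains feasible, by (2). A new tight pair outside $E$ was feasible before, since its ends were ports and distances only grow.

If $P$ was tight, it remains feasible, so some new tight pair $P'$ dominates it. Since $P'\notin E$, it was feasible before, and thus $P'=P$. The converse follows by exchanging old and new.

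If $P$ is tight, it is not endangered. The freshness of its ends is therefore unchanged, and no chain of length at most $k$ between its ends contains $e$. Hence the condition $\delta_{j+1}(x,y)>k$ is unchanged. If $P$ is starred, it still passes through the same right endpoint, which does not belong to $e$. ∎

A scan may take many rounds, and some of them may store nothing. The potential pays for all of them.

**Lemma 3.9 (Cost of a repair).** *Let $\psi$ and $\psi'$ be the values of a table before and after a deletion, with $\psi'=0$ if the table is discarded. Then $\psi'\ge\psi-O(1)$. If a scan of its repair completes $h$ rounds, then $\psi'\ge\psi+h-O(1)$.*

*Proof.* Take a family attaining $\psi$. Remove its members that pass through a right endpoint of $e$ or a point of $C$. By Lemma 3.4, there are $O(1)$ of them. The remaining pairs keep their ports, their hubs, and their chains through these hubs. They stay independent because distances only grow. This proves the first claim. It also covers discarded tables, for which no such pair can remain.

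Now consider `scan`$(x_0,y_0)$, with witnesses $(x_1,y_1),\dots,(x_h,y_h)$. Before the deletion, $\delta(x_0,y_0)\le k$. Hence $(x_0,y_0)$ dominates at most one member of the family, which we also remove.

Every remaining member $(x,y)$ has $x<x_0$ or $y>y_0$. Let $1<p<h$, and use the distances after the deletion. In the first case $x<x_1$, so
$$\delta(\min\{x,x_p\},\max\{y,y_p\})\ge\delta(x_1,y_p)>k.$$
In the second case $y>y_h$, so the same distance is at least $\delta(x_p,y_h)>k$. We can therefore add all witnesses except the first and the last, and the family remains independent. ∎

A repair makes $O(1)$ scans. Only the $O(\log n)$ blocks of Phase 1 can lose potential, and each loses $O(1)$. A newly active block or a new table raises $\Phi_j$ enough to pay for finding and building it, up to $O(1)$ units per block of Phase 1. Put $\Phi=\sum_j\Phi_j$. Summing over the levels, a deletion takes
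$$O(\Delta\Phi+\kappa\log^2 n)\text{ units}, \tag{6}$$
where $\Delta\Phi$ is the change in $\Phi$ and $\kappa$ is a sufficiently large constant.

### 3.7 Insertions and Total Time

**Updating the tree.** We first add the new key to the tree, without adding the vertex. Suppose that this replaces a subtree with $s$ leaves. The invariants of a block do not depend on the shape of the tree, so only the new blocks need tables. We build them by decreasing level, children before parents.

The old and the new subtree each contribute $O(s\log n)$ to $\Phi$. To see this, fix a level $j$. By Lemma 3.3(a), at most ten long blocks at each depth of the subtree are near a vertex outside its range. Every feasible pair of a long block passes through a right endpoint of a vertex inside that block. By Lemma 3.4, such a block has $\psi$ at most proportional to its number of leaves. These numbers decrease geometrically with the depth, so the blocks in question contribute $O(s)$.

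The other blocks contribute $O(\log n)$ for each vertex of $R_j$ inside the range, as in (4). Summing over $j$ gives $O(s\log n)$. The rebuilding thus takes $O(s\log n)$ units and lowers $\Phi$ by $O(s\log n)$ at most.

**Updating the levels.** For the $m$th insertion, let $2^i$ be the largest power of two dividing $m$. We give level $i$ to the new vertex and to all vertices of smaller level. As in a binary counter, $R_i$ was empty and now has at most $2^i$ vertices.

Levels above $i$ are unchanged. Levels below $i$ now have $R_j=\emptyset$, so we discard their tables. At level $i$, we find the active blocks from the root and build their tables, children before parents. By (4), this takes $O(2^i\log n)$ units and lowers $\Phi$ by $O(2^i\log n)$ at most. A vertex enters each set $A_j$ and $R_j$ at most once, so the structures of Lemma 2.2 cost $O(\log^2 n)$ time per vertex in total.

**Total time.** We work in epochs. An epoch that starts with $n_0$ vertices inserts them into an empty structure and then processes $\max\{1,\lfloor n_0/2\rfloor\}$ updates. The number of keys is then $O(n)$, and $L=O(\log n)$.

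Over an epoch, the values $2^i$ sum to $O(n\log n)$. So do the values $s$, by Lemma 2.3. Insertions therefore take $O(n\log^2 n)$ units and lower $\Phi$ by $O(n\log^2 n)$ in total. Since $\Phi$ starts at $0$ and ends at $O(n\log n)$, the terms $\Delta\Phi$ in (6) sum to $O(n\log^2 n)$.

An epoch thus takes $O(n\log^2 n)$ units, which is $O(\log^4 n)$ time per update. Theorem 3.1 follows. ∎

**Remark 3.10 (Diameter).** For $d=1$, let $u$ have the smallest right endpoint and $v$ the largest left endpoint. If $u\not\prec v$, the graph is complete. Otherwise Lemma 2.1 and the monotonicity of $\delta$ show that its diameter is $\operatorname{dist}(u,v)$. We can therefore maintain the diameter of an interval graph within the same update time.

## 4 Circular Graphs

We now wrap the lines around a cylinder of circumference $1$. A vertex of a *circular $d$-trapezoid graph* is given by a base copy with all endpoints in $[0,W]$, where $W$ is a fixed positive integer. Its other copies arise by adding the same integer to all endpoints. Two distinct vertices are adjacent iff some of their copies are adjacent. With $W=3$, this model includes circular-arc graphs and circular permutation graphs.

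We use the unrolling technique of [15].

**Theorem 4.1 (Circular graphs).** *The bounds of Theorem 3.1 hold for circular $d$-trapezoid graphs.*

*Proof.* For every vertex, store the copies with shifts in $[-5W,5W]$ in the oracle of Theorem 3.1. An update becomes $O(1)$ updates. To answer `dist`$(u,v)$, take the minimum distance from the base copy of $u$ to a stored copy of $v$. Every path among the copies projects to a walk, so this value is not too small.

Conversely, lift a shortest path to copies $w_0,\dots,w_m$, where $w_0$ is the base copy of $u$. The coordinate ranges of adjacent copies overlap, so the first three copies lie in $[-2W,3W]$. This settles the case $m\le2$.

Otherwise, let $u^-$ and $u^+$ be the copies of $u$ with shifts $-(3W+1)$ and $3W+1$. Then $u^-\prec w_2\prec u^+$. For $i\ge2$, the copy $w_i$ is comparable with every copy of $u$, because the path is shortest. Consecutive copies on the path are incomparable, so induction gives $u^-\prec w_i\prec u^+$ for all $i\ge2$. All copies on the path thus have shifts of absolute value at most $4W+1\le5W$, and they are stored.

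For `spath_succ`, query the copy of $v$ that attains the minimum. ∎

## 5 Interval Set Cover

**Theorem 5.1 (Exact dynamic set cover).** *Under insertions and deletions of points and closed intervals on a line, the minimum number of intervals covering all points can be maintained in $O(\log^4 n)$ amortized time per update. The structure detects when no cover exists, and it reports an optimal cover in $O(\log^2 n)$ time per interval.*

*Proof.* Let $p_1<\dots<p_m$ be the points, and put $p_{m+1}=\infty$. Among the intervals whose last covered point is $p_i$, let $I_i$ be one with the smallest left endpoint $\lambda_i$, if there is any. It covers every point that the others cover. Hence, if a cover exists, some optimal cover uses only the intervals $I_i$.

We maintain the interval graph with vertices
$$s=[-\infty,p_1],\qquad t=[\infty,\infty],\qquad \hat I_i=[\lambda_i,p_{i+1}],$$
treating $\pm\infty$ as ordinary coordinates beyond all others. An update changes $O(1)$ of these vertices. We find them in $O(\log n)$ time by range-minimum queries on the input intervals, sorted by right endpoint. We claim that the optimum is $\operatorname{dist}(s,t)-1$.

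Take an optimal cover by intervals $I_i$, sorted by $i$. The first interval covers $p_1$. If $I_{i'}$ follows $I_i$, then it covers $p_{i+1}$, so $\hat I_i$ and $\hat I_{i'}$ intersect. The last interval is $I_m$, and $\hat I_m$ meets $t$. The cover thus gives a path from $s$ to $t$.

Conversely, take a path from $s$ to $t$ and a point $p_j$. Consider the first vertex on the path whose right endpoint exceeds $p_j$. It is neither $s$ nor $t$, so it is some $\hat I_i$ with $i\ge j$. It intersects its predecessor, so $\lambda_i\le p_j$. Hence $I_i$ covers $p_j$, and the inner vertices of the path give a cover.

One `dist` query after each update gives the optimum. Repeated `spath_succ` queries report the cover. ∎

## 6 Conclusion

Exact distances in interval graphs, permutation graphs, and their trapezoidal and circular generalizations can be maintained under arbitrary vertex updates in polylogarithmic time. The proof uses the monotone staircases that underlie the static oracles, together with the fact that few independent pairs pass through any one point. Several questions remain.

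1. Can the polylogarithmic update time be made worst-case? In our structure, one deletion can expose many tight pairs.
2. Is polylogarithmic time possible in linear space, or in the succinct space of the static oracles [12, 15]?
3. Can general interval graphs match the $O(\log n)$ time known for proper interval graphs [5]?
4. Do similar dynamic bounds hold for circle graphs? They have no vertex order with a property like (1), on which our ports rely.
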